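# Stability of linearly expanding solutions of the $N$-body Euler–Poisson system for every $\gamma>1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finitely many self-gravitating polytropic gas bodies with a physical vacuum boundary. For every $\gamma>1$ we prove that every uniformly linearly expanding solution is nonlinearly stable, with no assumption on shape, symmetry or size. As a consequence we obtain global solutions for stars of arbitrary smooth shape and small density, under a sharp condition on the initial velocity. We also determine their long-time asymptotics.

## 1. Introduction

### 1.1 The problem

Let $\gamma>1$, $\alpha=1/(\gamma-1)$, $\delta\ge0$ and $\kappa\in\mathbb R$. In a moving domain in $\mathbb R^3$ surrounded by vacuum, consider
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \rho(\partial_tu+u\cdot\nabla u)+\delta\nabla\rho^\gamma+\kappa\rho\nabla\phi=0,\qquad \phi=-|x|^{-1}*\rho. \tag{1}$$

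Fix a bounded open set $\Omega$ with smooth boundary. Its $N\ge1$ components, the stars, have disjoint closures. Fix $w\in C^\infty(\bar\Omega)$ with $w>0$ in $\Omega$, and with $w=0$, $\nabla w\ne0$ on $\partial\Omega$. This is the physical vacuum condition.

Let $\eta(t):\bar\Omega\to\mathbb R^3$ be the flow map, $J=\det D\eta$, and $\rho\circ\eta=w^\alpha/J$. Then (1) becomes
$$\partial_t^2\eta+\delta P(\eta)=\kappa\, G(\eta,w^\alpha),\qquad(\eta,\partial_t\eta)|_{t=0}=(\eta_0,u_0), \tag{2}$$
where, with $K(z)=-z/|z|^3$,
$$P(\eta)=(1+\alpha)(D\eta)^{-T}\nabla(wJ^{-1/\alpha}),\qquad G(\eta,\varrho)(x)=\int_\Omega K(\eta(x)-\eta(y))\varrho(y)\,dy.$$

### 1.2 Previous results

The best result we know for several stars is due to Parmeshwar [P]. He proves global existence under the following hypotheses:

- $\gamma\in\{1+\frac1m:m=2,3,\dots\}\cup(1,\frac{14}{13})$;
- the stars are unit balls, or nearly so, with centres $\bar x_i$ and small densities;
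- the velocity in the $i$-th star is close to $x-\bar x_i+\mu_i$, with $\mu_i$ constant;
- $|(1-s)(\bar x_i-\bar x_j)+s(\mu_i-\mu_j)|>3$ for $i\ne j$ and $0\le s\le1$.

For one nearly ellipsoidal star of small density, the same exponents were treated by Hadžić and Jang [HJ2]; see also [PHJ]. For $\gamma=4/3$, Hadžić, Jang and Lam [HJL] proved stability of the linearly expanding Goldreich–Weber stars. Without gravity, stability of Sideris' affine motions [Si] was proved in [HJ1, SS], and [PHJ] treats small densities with $u_0\approx x$ for all $\gamma>1$. In all these works each star stays close to an affine motion.

General dispersive velocities were treated by Serre [Se] and Grassin [Gr], and with Poisson coupling in [BDDN]. Those results concern classes of solutions that exclude a physical vacuum. Gu and Lei [GL] proved local well-posedness of (2) on a periodic slab for $1<\gamma<3$.

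### 1.3 New results

Fix a smooth vector field $X$ with $Xw=1$ near $\partial\Omega$. The fields
$$Z_k=\partial_k-(\partial_kw)X,\qquad Z_{3+k}=w\partial_k\qquad(k=1,2,3)$$
generate all smooth vector fields tangent to $\partial\Omega$. Write $Z^l$ for any product of $l$ of them, and set
$$|f|_k=\sum_{m+l\le k}w^{m/2}|\nabla^mZ^lf|,\qquad \|f\|_{k,a}=\big\||f|_k\big\|_{L^2(w^adx)},\qquad \|f\|_k=\|f\|_{k,\alpha}.$$
Let $\mathcal X^k$ be the completion of $C^\infty(\bar\Omega)$ in $\|\cdot\|_k$. These are the spaces of [JM, P]. Put $B(\zeta)=\big\||D\zeta|_1\big\|_\infty$.

Given $\nu\in(0,1)$, let $\mathcal U_A$ be the set of maps $\zeta:\bar\Omega\to\mathbb R^3$ with
$$\|\zeta\|_{C^{1,\nu}}\le A,\qquad |\zeta(x)-\zeta(y)|\ge|x-y|/A,\qquad\det D\zeta>0 .$$

A *classical solution* is a family of orientation-preserving embeddings solving (2), of class $C^2_tC^0_x\cap C^1_tC^1_x\cap C^0_tC_x^{1,\nu}$ for some $\nu>0$. If $\delta>0$ we also require $\sqrt w\,\nabla D\eta$ and $ZD\eta$ to be continuous up to the boundary. In that case $u$ and $\rho^{\gamma-1}$ are $C^1$ up to the free boundary, the physical vacuum condition persists, and the stars do not touch.

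**Definition.** A global classical solution is *expanding* if there are $A,\nu,q>0$ such that $\zeta=\eta/(1+t)$ satisfies, for all $t\ge0$,
$$\zeta\in\mathcal U_A,\qquad\|\partial_t\eta-\zeta\|_{C^1}+\sqrt\delta\,(1+t)^{-3(\gamma-1)/2}B(\zeta)\le A(1+t)^{-q}. \tag{3}$$
The term containing $B$ is omitted if $\delta=0$.

Throughout, $n>\alpha+5$ is a fixed integer.

**Theorem A (stability).** *Let $\gamma>1$. The set of $(\delta,\kappa,\eta_0,u_0)\in[0,\infty)\times\mathbb R\times\mathcal X^n\times\mathcal X^n$ for which (2) has an expanding solution is open. This solution is unique among classical solutions. It depends continuously on $(\delta,\kappa,\eta_0,u_0)$ in the norm*
$$\sup_{t\ge0}\big((1+t)^{-1}\|\eta\|_{C^1}+\|\partial_t\eta\|_{C^1}\big),$$
*and $A,\nu,q$ can be chosen locally uniformly.*

**Theorem B ($N$ stars).** *Let $\gamma>1$, and let $\bar u\in\mathcal X^n$ satisfy*

**(F)** *$D\bar u(x)$ has no eigenvalue in $(-\infty,0]$, and $\bar u(x)-\bar u(y)$ is not a nonpositive multiple of $x-y$, for all $x\neq y$ in $\bar\Omega$.*

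*Then there is $\varepsilon>0$ such that (2) has an expanding solution, with uniform $A,\nu,q$, whenever*
$$\delta+|\kappa|+\|\eta_0-\mathrm{id}\|_n+\|u_0-\bar u\|_n<\varepsilon .$$
*Conversely, if the data $(\mathrm{id},\bar u)$ give expanding solutions with uniform $A,\nu$ along a sequence $(\delta_j,\kappa_j)\to0$, then (F) holds.*

**Theorem C (asymptotics).** *For an expanding solution with data in $\mathcal X^n$, both $\partial_t\eta$ and $\eta/t$ converge in $C^1(\bar\Omega)$ to an embedding $u_\infty$. Put $G_\infty=G(u_\infty,w^\alpha)$ and $P_\infty=P(u_\infty)$. Then, in $L^2(w^\alpha dx)$ and for some function $x_\infty$,*
$$\eta-tu_\infty=\begin{cases}-\kappa G_\infty\log t+x_\infty+o(1),&\gamma>4/3,\\ (\delta P_\infty-\kappa G_\infty)\log t+x_\infty+o(1),&\gamma=4/3,\\ \Big(\dfrac{\delta P_\infty}{(3\gamma-3)(4-3\gamma)}+o(1)\Big)t^{4-3\gamma},&\gamma<4/3.\end{cases}$$

To compare with [P], take (1) with both constants equal to one and with data $m\,w(x/L)^\alpha$, $V\bar u(x/L)$. Rescaling gives (2) with $\delta=m^{\gamma-1}/V^2$ and $\kappa=mL^2/V^2$. So Theorem B applies to small densities ($m\to0$). It also applies to arbitrary fixed masses ($m=L^{-3}$, $L\to\infty$) and to any fixed density ($V\to\infty$). It improves the global existence theorem of [P] in three ways.

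1. Every $\gamma>1$ is allowed, including the physical values $5/3$ and $7/5$.
2. The stars have arbitrary shape and topology, and the velocity need not be nearly affine. Any strongly monotone $\bar u$ satisfies (F), even for stars that are linked, nested or very close to each other.
3. The separation condition is sharp. For the configurations of [P], (F) is his condition with $2$ in place of $3$.

Theorem A needs no smallness at all. We do not claim, as [P] does for his exponents, that the high-order norm of the data is propagated. Our solutions are controlled as in (3).

### 1.4 Method

The main obstacle is that $w^\alpha$ is not smooth, so the force $G$ need not lie in the Sobolev spaces where the energy method closes. We redistribute the gravitating mass in the layer $w\lesssim\lambda^{-2}$, preserving the mass to leading order. We then prove tame estimates for the resulting smooth solutions and sum their differences over dyadic $\lambda$.

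A plain $L^2$ estimate of these differences falls short by up to one derivative. We recover it in Section 5, by combining an integration by parts in time with a localization to the distance that sound can still travel.

Several ingredients are borrowed. The weighted commutation and the use of the curl come from [JM, CS]. The change of time comes from [Se], and the time weights are inspired by [SS]. The tangential and div–curl treatment of $G$ comes from [GL, HJ2]. The dyadic limit is modelled on [IT].

## 2. Weighted calculus

Let $T$ be a product of at most $k$ smooth vector fields, at most $m$ of which are not tangent to $\partial\Omega$. Commuting the factors gives
$$w^{m/2}|Tf|\lesssim|f|_k,\qquad |f|_k\approx\sum_{m+l\le k}w^{m/2}|X^mZ^lf|. \tag{4}$$
In a boundary chart $(x',y)$ with $y=w$, we have $|f|_k\approx\sum_{m+l\le k} y^{m/2}|\partial_y^m\partial_{x'}^lf|$.

Hardy's inequality states that
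$$\|f\|_{L^r(w^a)}\lesssim\|w(|\nabla f|+|f|)\|_{L^r(w^a)}\qquad(a>-1,\ 1\le r<\infty). \tag{5}$$
From (4) and (5),
$$\|\nabla f\|_{k-1,a+1}\lesssim\|f\|_{k,a}\lesssim\|f\|_{k+1,a+1}. \tag{6}$$

**Lemma 1.** *Let $a\ge0$ and let $f,g$ be smooth.*

(a) *$\|f\|_{k,a}\lesssim\|f\|_{0,a}^{1-k/M}\|f\|_{M,a}^{k/M}$ for $k\le M$.*

(b) *For $i\le k$ and $j\le l$,*
$$\big\||f|_k|g|_l\big\|_{0,a}\lesssim\big\||f|_i\big\|_\infty\|g\|_{k+l-i,a}+\big\||g|_j\big\|_\infty\|f\|_{k+l-j,a}.$$

(c) *If $H$ is smooth and $f$ takes values in a fixed compact subset of its domain, then $\|H(x,f)\|_{k,a}\lesssim1+\|f\|_{k,a}$.*

*Proof.* All Lebesgue norms are taken with respect to $w^adx$. We claim that
$$\big\||f|_k\big\|_{L^r}^2\lesssim\big\||f|_{k-1}\big\|_{L^{r_1}}\big\||f|_{k+1}\big\|_{L^{r_2}},\qquad\frac2r=\frac1{r_1}+\frac1{r_2},\quad 2\le r,r_2<\infty. \tag{7}$$
Terms of order less than $k$ are handled by Hölder's inequality. Let $v=\nabla^mZ^lf$ with $m+l=k$. In $\int w^{a+mr/2}|v|^{r-2}v\cdot v$, integrate the outermost derivative of the last factor by parts. There is no boundary term.

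If $m=0$, then $|Zw|\lesssim w$ gives the bound $\int w^a|f|_{k-1}|v|^{r-2}|f|_{k+1}$. If $m\ge1$, we get
$$\int w^a|f|_{k-1}\,|w^{m/2}v|^{r-2}\big(|f|_{k+1}+w^{(m-1)/2}|v|\big).$$
By (5), $\|w^{(m-1)/2}v\|_{L^{r_2}}\lesssim\||f|_{k+1}\|_{L^{r_2}}$. Hölder's inequality now proves (7).

Iterating (7) gives (a), and also
$$\big\||f|_k\big\|_{L^{2/\vartheta}}\lesssim\big\||f|_i\big\|_\infty^{1-\vartheta}\|f\|_{M,a}^\vartheta,\qquad\vartheta=\frac{k-i}{M-i},\quad i\le k\le M.$$
For (b), use this for $f$ with $M=k+l-j$ and for $g$ with $M=k+l-i$, and apply the inequalities of Hölder and Young. For (c), use the chain rule and the case $i=0$. ∎

**Lemma 2.** *Fix $a\geq 0$ and $j,k$, and let $M$ be large. For $x_0\in\bar\Omega$, $\Lambda\ge1$ and $U=\{x\in\Omega:|x-x_0|<\Lambda^{-1}\}$,*
$$|\nabla^jf|_k(x_0)\lesssim\Lambda^{2j+k}\Big(\min\big\{\|f\|_{L^\infty(U)},\ \Lambda^{a+2}\|f\|_{L^2(U,w^a)}\big\}+\Lambda^{a+2-M}\|f\|_{M,a}\Big).$$

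*Proof.* Away from the boundary this follows from the rescaled Sobolev inequality. In a boundary chart let $x_0=(x_0',y_0)$, and consider the box
$$x'=x_0'+\Lambda^{-1}\xi,\qquad y=y_0+rY,\qquad r=\Lambda^{-1}(\sqrt{y_0}+\Lambda^{-1}),\qquad(\xi,Y)\in[0,1]^3.$$
After replacing $\Lambda$ by a fixed multiple in this definition, the box lies in $U$. On the unit cube,
$$\|f\|_{C^{j+k}}\lesssim\|f\|_{L^2(Y^a)}+\sum_{m+l=M}\|Y^{m/2}\partial_Y^m\partial_\xi^lf\|_{L^2(Y^a)}.$$
Indeed, the right side controls the $H^M$ norm on $\{Y>1/2\}$. By repeated use of Hardy's inequality, it then controls the $H^{M-\lceil(M+a)/2\rceil}$ norm on the whole cube.

On the box, $r\sqrt Y\lesssim\Lambda^{-1}\sqrt y$ and $Y^a\,d\xi\,dY\le\Lambda^{2a+4}y^a\,dx'dy$. So the right side is bounded by the bracket in the lemma. To scale back, use $r^{-1}\le\Lambda^2$ and $\sqrt{y_0}\,r^{-1}\le\Lambda$. ∎

**Lemma 3.** *There are linear maps $\Pi_\lambda:\mathcal X^n\to C^\infty(\bar\Omega)$, $\lambda\geq1$, such that for $k\le n\le M$,*
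$$\|\Pi_\lambda f\|_M\lesssim\lambda^{M-n}\|f\|_n,\qquad\|f-\Pi_\lambda f\|_k\lesssim\lambda^{k-n}\|f\|_n,$$
$$\|f-\Pi_\lambda f\|_{C^{1,1/2}}+B(f-\Pi_\lambda f)\lesssim\lambda^{\alpha+5-n}\|f\|_n.$$

*Proof.* Use a partition of unity. In the interior, truncate the Fourier transform.

In a boundary chart let $j_a(z)=z^{-a/2}J_a(2\sqrt z)$, where $J_a$ is the Bessel function. The Hankel transform $\mathcal H_af(\tau)=\int_0^\infty f(y)j_a(\tau y)y^ady$ is a unitary involution of $L^2(y^ady)$. Since $j_a'=-j_{a+1}$, we have $\partial_y^m\mathcal H_\alpha=(-1)^m\mathcal H_{\alpha+m}$. Let $\hat f$ be the Fourier transform in $x'$ composed with $\mathcal H_\alpha$ in $y$. Then
$$\|f\|_k^2\approx\iint(1+|\xi|^2+\tau)^k|\hat f|^2\tau^\alpha\,d\xi\,d\tau .$$
Truncate to $|\xi|^2+\tau\le\lambda^2$, multiply by a cutoff in the chart, and sum. This gives the first two bounds.

Lemma 2 with $\Lambda=\lambda$ then gives $|\nabla^j(\Pi_{2\lambda}-\Pi_\lambda)f|_k\lesssim\lambda^{2j+k+\alpha+2-n}\|f\|_n$. Interpolation and dyadic summation give the third bound. ∎

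## 3. The gravitational force

We may always decrease $\nu$, so we assume
$$0<4\nu<\min\{\alpha,\ 1,\ n-\alpha-5\}.$$
From now on, implicit constants may depend on $\Omega,w,\gamma,n,\nu,q,A$ and on orders of differentiation. They do not depend on $\lambda$, on time, or on the point $x_0$ below.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For large $\lambda$ put
$$\varrho_\lambda=\frac{d}{dy}\Big(\chi(\lambda^2y)\frac{y^{1+\alpha}}{1+\alpha}\Big)\Big|_{y=w}\in C_c^\infty(\Omega),\qquad\varrho_\infty=w^\alpha .$$
Then $\varrho_\lambda\to w^\alpha$ uniformly, and
$$\|\varrho_\lambda\|_{C^\nu}\lesssim1,\qquad|Z^l\varrho_\lambda|\lesssim w^\alpha,\qquad|\varrho_\lambda|_k\lesssim\lambda^k .$$

Write $d=|x-y|$ and $[f]=f(x)-f(y)$. The derivative of $G(\zeta,\varrho_\lambda)$ with respect to $\zeta$ is
$$\mathcal L_\zeta f(x)=\int K'([\zeta])[f]\,\varrho_\lambda(y)\,dy.$$
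We use the weights $\varphi=1$ and
$$\varphi(x)=R\,(R^2+|x-x_0|^2)^{-1/2},\qquad R>0,\ x_0\in\bar\Omega. \tag{8}$$

**Lemma 4.** *For $\zeta\in\mathcal U_A$, $\lambda\le\infty$ and $f\in C^1$, uniformly in $R$ and $x_0$,*
$$\|G(\zeta,\varrho_\lambda)\|_{C^1}\lesssim1,\qquad\|\mathcal L_\zeta f\|_\infty\lesssim\|f\|_{C^1},\qquad\|\varphi\mathcal L_\zeta f\|_0\lesssim\|\varphi f\|_0 .$$

*Proof.* The function $\rho=(\varrho_\lambda/\det D\zeta)\circ\zeta^{-1}$, extended by zero, is bounded in $C^\nu(\mathbb R^3)$ and has bounded support. Since $G=(K*\rho)\circ\zeta$, the first bound is the Schauder estimate. The second holds because the integrand is $O(\|f\|_{C^1}d^{-2})$.

Let $\mathcal T$ be principal value convolution with $K'$, and let $\tilde f=f\circ\zeta^{-1}$. Then $(\mathcal L_\zeta f)\circ\zeta^{-1}=(\mathcal T\rho)\tilde f-\mathcal T(\rho\tilde f)$, and $\mathcal T\rho$ is bounded. Calderón–Zygmund operators are bounded on $L^2$ with an $A_2$ weight [CF]. The weights $(R^2+|z-\zeta(x_0)|^2)^{-1}$ are uniformly $A_2$ on $\mathbb R^3$. Since $\zeta$ is bi-Lipschitz and $\varrho_\lambda^2\lesssim w^\alpha\lesssim1$, the third bound follows. ∎

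**Lemma 5.** *For $M$ large, $\lambda<\infty$ and smooth $\zeta\in\mathcal U_A$,*
$$\|G(\zeta,\varrho_\lambda)\|_M\lesssim\|\zeta\|_M+\lambda^M.$$

*Proof.* Here $G$ is smooth, because $\rho\in C_c^\infty$. Put $F=D\zeta$, $B=B(\zeta)\gtrsim1$ and $E=1+\|\zeta\|_M$.

*Step 1: a bound for $B$.* Lemma 2, applied to $F-F(x_0)$ with $a=\alpha+1$ and $M-1$ derivatives, gives $B\lesssim\Lambda^{1-\nu}+\Lambda^{\alpha+5-M}E$. Take $\Lambda=E^{1/(M-\alpha-5)}$. For $M$ large we obtain
$$B\lesssim E^{(1-\nu/2)/M}. \tag{9}$$

*Step 2: tangential derivatives.* Put $\alpha_1=\min(\alpha,1)$ and $\epsilon=\alpha_1\nu/4$. On $\Omega\times\Omega$ consider the fields $\hat Z=Z_x+Z_y$ and the finite measure
$$d\mu=d^{-1-\epsilon}w^\alpha(x)w^\alpha(y)\,dx\,dy.$$
For functions of $(x,y)$, let $|\cdot|_k$ denote the sum of the absolute values of the $\hat Z$-derivatives of order at most $k$.

We have $|\hat Z^ld|\lesssim d$. So the fields $\hat Z$ have bounded $\mu$-divergence, and the cutoffs $\chi(d/\tau)$ have $\hat Z$-derivatives bounded uniformly in $\tau$. Hence the diagonal contributes nothing to integrations by parts. The case $m=0$ of the proof of Lemma 1 shows that Lemma 1 holds for $(\hat Z,\mu)$. For the kernels $k$ below we also have
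$$Z\int k\varrho\,dy=\int(\hat Zk)\varrho\,dy+\int k\operatorname{div}(\varrho Z)\,dy.$$

Let $Q=[\zeta]/d$. Then $|Q|\approx1$, $|Q|_1\lesssim B$, $K([\zeta])=d^{-2}K(Q)$ and $K'([\zeta])=d^{-3}K'(Q)$. For $1\le l\le M$, the last formula and Leibniz' rule give
$$|Z^lG-\mathcal L_\zeta Z^l\zeta|\lesssim\int d^{-2}H\,w^\alpha(y)\,dy,\qquad H=|K(Q)|_{M-1}+\sum_{k=1}^{M-1}|K'(Q)|_k|Q|_{M-k}.$$
Apply Cauchy–Schwarz in $y$, using $\int d^{-3+\epsilon}dy\lesssim1$. Then apply Lemma 1(b) with $i=j=1$, and Lemma 1(c). This yields
$$\|Z^lG-\mathcal L_\zeta Z^l\zeta\|_0\lesssim\|H\|_{L^2(\mu)}\lesssim B\Big(1+\sum_{k<M}\big\|[Z^k\zeta]/d\big\|_{L^2(\mu)}\Big). \tag{10}$$

For $|z|=r$, integrating over those $x$ with $x,x+z\in\Omega$, we have
$$\int|f(x+z)-f(x)|^2w^\alpha(x)w^\alpha(x+z)\,dx\lesssim\min\{\|f\|_0^2,\ r^{\alpha_1}\|f\|_1^2\}.$$
The first bound is clear. For the second, the region $\operatorname{dist}(x,\partial\Omega)\le2r$ contributes $O(r^\alpha\|f\|_0^2)$. Elsewhere $w\approx w(x)\gtrsim r$ on the segment from $x$ to $x+z$, so the contribution is $O(r\|\nabla f\|_{0,\alpha+1}^2)$.

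Integrating against $|z|^{-3-\epsilon}dz$ gives $\|[f]/d\|_{L^2(\mu)}\lesssim\|f\|_0^{1-\nu/2}\|f\|_1^{\nu/2}$. Also $\|\zeta\|_{M-1}\lesssim E^{1-1/M}$ by Lemma 1(a). So the right side of (10) is $O(BE^{1-(1-\nu/2)/M})$, which is $O(E)$ by (9). Lemma 4 now gives $\|Z^lG\|_0\lesssim E$ for $l\le M$.

*Step 3: the other derivatives.* The matrix $DG\,F^{-1}$ is symmetric, with trace $-4\pi\varrho_\lambda/\det F$. Insert $\partial_k=(\partial_kw)X+Z_k$. This expresses the scalar and vector products of $XG$ with $F^{-T}\nabla w$ through $ZG$ and $\varrho_\lambda$. Near the boundary $\nabla w\ne0$, and in the interior the fields $Z$ span. Hence
$$\nabla G=H_1(x,F)\,ZG+H_2(x,F)\,\varrho_\lambda$$
with $H_1,H_2$ smooth.

Put $G_m=\sum_{l\le M-m}\|\nabla^mZ^lG\|_{0,\alpha+m}$. For $m\ge1$, Leibniz' rule, Lemma 1, Lemma 4 and (6) give
$$\begin{aligned}G_m&\lesssim\sum_{m'<m}G_{m'}+\sum_{k=1}^{M-1}\big\||H_1|_k|ZG|_{M-1-k}\big\|_{0,\alpha+1}+\|H_2\varrho_\lambda\|_{M-1,\alpha+1}\\&\lesssim\sum_{m'<m}G_{m'}+B\|G\|_{M-1}+E+\lambda^M.\end{aligned}$$
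By induction on $m$, (9) and Lemma 1(a), we get $\|G\|_M\lesssim E^{1/M}\|G\|_M^{1-1/M}+E+\lambda^M$. Young's inequality finishes the proof. ∎

**Lemma 6.** *Let $\zeta(s)\in\mathcal U_A$ be a $C^1$ curve in $C^1(\bar\Omega)$, and let a dot denote $\partial_s$. Put $g=G(\zeta,\varrho_{2\lambda}-\varrho_\lambda)$ and $\epsilon_\lambda=\lambda^{-4-2\alpha}\sqrt{\log\lambda}$. If $R\ge\lambda^{-1}$ in (8), then*
$$\|\varphi g\|_0\lesssim\lambda R\epsilon_\lambda,\qquad\|\varphi g\|_{0,\alpha+1}\lesssim R\epsilon_\lambda,\qquad\|\varphi\dot g\|_{0,\alpha+1}\lesssim R\epsilon_\lambda\|\dot\zeta\|_{C^1}.$$

*Proof.* Let $h=\lambda^{-2}$. By construction $\varrho_{2\lambda}-\varrho_\lambda=X\Psi$, where $\Psi\in C_c^\infty(\Omega)$ is supported in $\{w\le2h\}$, $|\Psi|\lesssim h^{1+\alpha}$ and $|X\Psi|\lesssim h^\alpha$. The kernel $k=K([\zeta])$ satisfies $|k|\lesssim d^{-2}$ and $|\nabla_yk|\lesssim d^{-3}$. Split it using $\chi(d/h)$.

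The near part contributes $O(h^{1+\alpha})$, and only when $w(x)\lesssim h$. In the far part, integrate $X$ by parts. There $d\gtrsim w(x)+h$, and the layer $\{w\le2h\}$ meets a ball of radius $r$ in volume $O(hr^2)$. Summing over dyadic $r$ gives
$$|g|\lesssim\frac{h^{2+\alpha}}{w+h}.$$
The kernel $K'([\zeta])[\dot\zeta]$ of $\dot g$ obeys the same bounds with an extra factor $\|\dot\zeta\|_{C^1}$, and hence so does $\dot g$.

Finally, $\int_\Omega\varphi^2\lesssim R^2$, and $\int_{\{w=y\}}\varphi^2dS\lesssim R^2\log\lambda$ for small $y$. The lemma follows from the coarea formula, since $\int_0^1(y+h)^{-2}dy\le\lambda^2$ and $\int_0^1y^{\alpha-1}dy<\infty$. ∎

## 4. Energy estimates

### 4.1 Compactification of time

Put $W(F)=\alpha(\det F)^{-1/\alpha}$ and $S=W'$. For matrix fields $H$ put
$$\mathcal D_aH=w^{-a}\operatorname{div}(w^{1+a}H)=w\operatorname{div}H+(1+a)H\nabla w.$$
Piola's identity gives $P(\eta)=-\mathcal D_\alpha S(D\eta)$.

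Let $s=t/(1+t)\in[0,1)$, $\sigma=1-s$ and $\zeta=\sigma\eta$. Then $\partial_t\eta=\zeta+\sigma\dot\zeta$ and $\partial_t^2\eta=\sigma^3\ddot\zeta$. So (2) is the case $\lambda=\infty$ of
$$\ddot\zeta-c^2\mathcal D_\alpha S(D\zeta)=\kappa\sigma^{-1}G(\zeta,\varrho_\lambda),\qquad c=\sqrt\delta\,\sigma^{b-1},\quad b=\frac3{2\alpha}. \tag{$\mathrm E_\lambda$}$$
The data are $\zeta(0)=\eta_0$ and $\dot\zeta(0)=u_0-\eta_0$.

We may assume $q\le\min(b,1/3)$. Put
$$p=1-q\in[\tfrac23,1),\qquad\ell=\sigma^pc=\sqrt\delta\,\sigma^{b-q}.$$
Then $\ell$ is bounded and nonincreasing, and $\sigma^{p-1}\le\sigma^{-p}$. Both $\sigma^{-p}$ and $\sigma^{2p-2}$ are integrable. Condition (3) becomes
$$\zeta(s)\in\mathcal U_A,\qquad\sigma^p\|\dot\zeta\|_{C^1}+\ell B(\zeta)\le A. \tag{$\mathrm C_A$}$$
We always take $A\ge\delta+|\kappa|$.

Write $F=D\zeta$ and $\{F,H\}=F^TH-H^TF$. By $(\mathrm E_\lambda)$, the field $\partial_s(F^T\dot\zeta)=F^T\ddot\zeta+\frac12\nabla|\dot\zeta|^2$ is a gradient. Taking its curl in distributions gives Cauchy's invariant:
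$$\omega:=\{F,\dot F\}\ \text{ is independent of }s. \tag{11}$$

### 4.2 The linear estimate

Let $\varphi=1$, or let $\varphi$ be the weight (8) with
$$R=R(s)=\ell(s)+\lambda^{-1}.$$
In both cases $\dot\varphi\le0$, $|\dot\varphi|\lesssim\varphi/\sigma$ and $\ell|\nabla\varphi|\le\varphi$. For $a>0$ put
$$\mathcal N_a(\theta)=\|\varphi\theta\|_{0,a}+\sigma^p\|\varphi\dot\theta\|_{0,a}+\ell\|\varphi D\theta\|_{0,a+1}.$$

**Lemma 7.** *Let $\zeta$ satisfy $(\mathrm C_A)$. Let $\mathbb A(s,x)$ be a symmetric operator on matrices, with $|\dot{\mathbb A}|\lesssim\sigma^{-p}$ and with $|\mathbb A-W''(F)|$ sufficiently small in terms of $A$. Suppose that*
$$\ddot\theta-c^2\mathcal D_a(\mathbb AD\theta)=f,\qquad\partial_s\{F,D\theta\}=e.$$
*Then there is an energy $E\approx\mathcal N_a(\theta)^2$ such that*
$$\dot E\le C\sigma^{-p}E+C\ell\|\varphi e\|_{0,a+1}\sqrt E+2\sigma^{2p}\int\varphi^2w^af\cdot\dot\theta\,dx.$$

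*Proof.* With $Y=HF^{-1}$ we have $\{F,H\}=F^T(Y-Y^T)F$ and
$$W''(F)H:H=(\det F)^{-1/\alpha}\big(\tfrac1\alpha(\operatorname{tr}Y)^2+|Y|^2-\tfrac12|Y-Y^T|^2\big).$$
So $\mathbb AH:H+C_0|\{F,H\}|^2\approx|H|^2$ for a suitable $C_0(A)$. Set
$$E=\int\varphi^2w^a\Big(|\theta|^2+\sigma^{2p}|\dot\theta|^2+\ell^2w\big(\mathbb AD\theta:D\theta+C_0|\{F,D\theta\}|^2\big)\Big)dx.$$

Derivatives of $\varphi$, $\sigma$ and $\ell$ contribute nonpositive terms. The term $|\theta|^2$ and the derivative of $\mathbb A$ contribute $O(\sigma^{-p}E)$. The term with $C_0$ gives the stated term in $e$.

In the derivative of $|\dot\theta|^2$, insert the equation and integrate $\mathcal D_a$ by parts. There is no boundary term, because $w^{a+1}$ vanishes on $\partial\Omega$. The terms $\mathbb AD\theta:D\dot\theta$ cancel. What remains is the term in $f$ and a term bounded by
$$C\ell^2\int\varphi|\nabla\varphi|w^{a+1}|D\theta||\dot\theta|\lesssim\sigma^{-p}E.\qquad∎$$

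**Lemma 8.** *There is $r_0(A)>0$ with the following property. On $[s_0,s_1]$, let $\zeta$ solve $(\mathrm E_\lambda)$ classically, where $\lambda\le\infty$. Let $\zeta+\theta$ solve it classically with an extra force $f_0$ on the right side. Suppose both satisfy $(\mathrm C_A)$ and $\|\theta\|_{C^1}\le r_0$. Then, with $\varphi=1$ if $\lambda=\infty$,*
$$\sup_s\mathcal N_\alpha(\theta)^2\lesssim\|\theta(s_0)\|_1^2+\|\dot\theta(s_0)\|_1^2+\sup_s|I(s)|,\qquad I(s)=\int_{s_0}^s\!\!\int\sigma^{2p}\varphi^2w^\alpha f_0\cdot\dot\theta.$$
*The constant may depend on $s_0$, but not on $s_1$. In particular, classical solutions are unique.*

*Proof.* Apply Lemma 7 with
$$\mathbb A=\int_0^1W''(F+\tau D\theta)\,d\tau,\qquad f=f_0+\kappa\sigma^{-1}\int_0^1\mathcal L_{\zeta+\tau\theta}\theta\,d\tau.$$
For small $r_0$ we have $\zeta+\tau\theta\in\mathcal U_{2A}$. By Lemma 4, the second part of $f$ contributes $O(\sigma^{p-1}E)$.

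Let $\omega'$ be the invariant (11) of $\zeta+\theta$. We assume that it is constant in $s$. This holds in every application of the lemma, since there $\zeta+\theta$ solves an equation of the form $(\mathrm E_\lambda)$ with its own parameters. Then
$$e=\omega'-\omega+O(\sigma^{-p}|D\theta|),\qquad\|\omega'-\omega\|_{0,\alpha+1}\lesssim\|\theta(s_0)\|_1+\|\dot\theta(s_0)\|_1.$$
Integrate the energy inequality and apply Gronwall's lemma.

For uniqueness take $f_0=0$. Two solutions that agree up to time $s_0$ then agree for a short further time. ∎

The constancy of $\omega'$ is to be read as a hypothesis of Lemma 8.

### 4.3 Smooth solutions of the regularized problem

Put $\mathcal S_M=\|\zeta\|_M+\sigma^p\|\dot\zeta\|_M+\ell\|D\zeta\|_{M,\alpha+1}$.

**Proposition 9.** *Let $\lambda<\infty$ and let $M$ be large. A smooth solution of $(\mathrm E_\lambda)$ satisfying $(\mathrm C_A)$ on $[s_0,s_1]$ obeys*
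$$\mathcal S_M(s)\lesssim\mathcal S_M(s_0)+\|\omega\|_{M,\alpha+1}+\lambda^M.$$

*Proof.* Let $T=X^mZ^l$ with $m+l\le M$. We apply Lemma 7 with $\theta=T\zeta$, $a=\alpha+m$, $\varphi=1$ and $\mathbb A=W''(F)$.

The commutator $[T,D]\zeta$ is a sum of shorter subwords of $T$ applied to $F$, with smooth coefficients. By (4) and induction on the length of $T$, the sum $\mathcal E$ of the energies satisfies $\mathcal E\approx\mathcal S_M^2$.

*Commutation with $\mathcal D$.* Let $O$ denote operators $wc_1\nabla+c_0$ with smooth coefficients, and let $H^k$ be the $k$-th column of $H$. Direct computation gives
$$Z\mathcal D_aH=\mathcal D_aZH+OH,\qquad X\mathcal D_aH=\mathcal D_{a+1}XH+\sum_{k=1}^3Z_kH^k+OH.$$
So $T\mathcal D_\alpha H-\mathcal D_{\alpha+m}TH$ is a sum of words applied to $H$, of three types:

- length at most $M$, with at most $m-1$ non-tangent fields;
- length at most $M$, with at most $m+1$ non-tangent fields and a coefficient $O(w)$;
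- length at most $M-1$, with at most $m$ non-tangent fields.

In the norm $\|\cdot\|_{0,\alpha+m}$, each is $O(\|H\|_{M,\alpha+1})$. This follows from (4) for the first two types, and from (4) and (6) for the third. For $H=S(F)$ we have $\|H\|_{M,\alpha+1}\lesssim\|F\|_{M,\alpha+1}$, by Lemma 1(c) and $|F|\gtrsim1$.

*Commutation with $S$.* Write $TS(F)=W''(F)DT\zeta+\mathcal C$. For nonempty $T$, Leibniz' rule gives
$$w^{(m+1)/2}(|\mathcal C|+|\nabla\mathcal C|)\lesssim\sum_{k=1}^M|W''(F)|_k|F|_{M+1-k}.$$
By (5) and Lemma 1 with $i=j=1$,
$$\|\mathcal D_a\mathcal C\|_{0,a}\lesssim B(\zeta)\|F\|_{M,\alpha+1}.$$
For empty $T$ this bound is immediate, because $\mathcal C$ is then a smooth function of $F$.

Since $\sigma^pc^2=\sigma^{-p}\ell^2$ and $\ell B(\zeta)\le A$, these bounds and Lemma 5 give
$$\sigma^p\|f\|_{0,a}\lesssim\sigma^{-p}(\mathcal S_M+\lambda^M).$$

*The curl.* Applying $T$ to (11) shows that $e=\partial_s\{F,DT\zeta\}$ satisfies
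$$w^{m/2}|e|\lesssim|\omega|_M+\sum_{k=1}^M|F|_k|\dot F|_{M-k}.$$
By Lemma 1(b) with $i=1$, $j=0$, and by (6),
$$\ell\|e\|_{0,a+1}\lesssim\|\omega\|_{M,\alpha+1}+\ell B(\zeta)\|\dot\zeta\|_M+\ell\|\dot F\|_\infty\|F\|_{M,\alpha+1}\lesssim\|\omega\|_{M,\alpha+1}+\sigma^{-p}\mathcal S_M.$$

Lemma 7 now gives
$$\frac d{ds}\sqrt{\mathcal E}\lesssim\sigma^{-p}\big(\sqrt{\mathcal E}+\|\omega\|_{M,\alpha+1}+\lambda^M\big), \tag{12}$$
and Gronwall's lemma concludes the proof. ∎

The only existence theorem we quote is that of Ifrim and Tataru [IT, Theorems 2–4]. For every $\gamma>1$, the physical vacuum Euler equations without gravity are locally well posed in their weighted Sobolev spaces $\mathbf H^{2k}$, for $2k>\alpha+5$. Higher regularity persists as long as one such norm stays bounded and the boundary stays nondegenerate and embedded.

In particular, for $\kappa=0$, smooth data whose position map is an orientation-preserving embedding launch a smooth local solution. For $\delta=\kappa=0$ this is trivial.

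**Proposition 10.** *Let $\lambda<\infty$. Smooth data at $s_0<1$, with $\zeta(s_0)$ an orientation-preserving embedding, launch a smooth local solution of $(\mathrm E_\lambda)$. If it satisfies $(\mathrm C_A)$ on $[s_0,s_1)$ with $s_1<1$, it extends smoothly beyond $s_1$.*

*Proof.* The data satisfy $(\mathrm C_A)$ for some $A$. We use a splitting scheme with step $\tau$, on a compact subinterval of $[s_0,1)$. Between the times $s_0+i\tau$, solve the equation with $\kappa=0$. At each of these times, add $\tau\kappa\sigma^{-1}G(\zeta,\varrho_\lambda)$ to $\dot\zeta$.

Since $F^TG$ is a gradient, such a kick preserves $\omega$. As long as $(\mathrm C_{2A})$ holds, a kick increases $\sqrt{\mathcal E}$ by at most $C\tau(\sqrt{\mathcal E}+\lambda^M)$, by Lemma 5. Between kicks, (12) holds. Hence all $C^k$ norms of $\zeta$ and $\dot\zeta$ are bounded independently of $\tau$, and the scheme can be continued.

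Moreover, between times $s$ and $s'$ these functions change in $C^k$ by at most $C_k(|s-s'|+\tau)$. So for small $\tau$, $(\mathrm C_{2A})$ persists on an interval independent of $\tau$. By Arzelà–Ascoli, a subsequence converges in every $C^k$, uniformly in $s$. The limit solves the integrated form of $(\mathrm E_\lambda)$.

For the last assertion, Proposition 9 and the equation show that $(\zeta,\dot\zeta)$ has a smooth limit at $s_1$, with $\zeta(s_1)\in\mathcal U_A$. Restart from there. ∎

## 5. Removing the regularization

Let $\zeta_\lambda$ be the smooth solution of $(\mathrm E_\lambda)$ with data $(\Pi_\lambda\eta_0,\Pi_\lambda(u_0-\eta_0))$. Assume $\|\eta_0\|_n+\|u_0\|_n\le A$. By Lemmas 1 and 3 and Proposition 9,
$$\mathcal S_M(\zeta_\lambda)\lesssim\lambda^M\quad\text{as long as $(\mathrm C_A)$ holds.} \tag{13}$$

Put
$$\|\theta\|_*=\|\theta\|_{C^{1,\nu}}+\sigma^p\|\dot\theta\|_{C^1}+\ell B(\theta).$$
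Choose $r(A)\le r_0(2A)$ so small that $\zeta+\theta$ satisfies $(\mathrm C_{2A})$ whenever $\zeta$ satisfies $(\mathrm C_A)$ and $\|\theta\|_*\le r(A)$.

**Proposition 11.** *Given $A$, there are $C$ and $\lambda_*$, independent of $s_1<1$, with the following property. Suppose $\lambda_0\ge\lambda_*$, and $\zeta_{\lambda_0}$ exists and satisfies $(\mathrm C_A)$ on $[0,s_1]$. Then $(\mathrm E_\infty)$ has a classical solution $\zeta$ on $[0,s_1]$ with data $(\eta_0,u_0-\eta_0)$, and*
$$\|\zeta-\zeta_{\lambda_0}\|_*\le C\lambda_0^{-\nu}\le r(A),\qquad\|\zeta\|_2+\sigma^p\|\dot\zeta\|_2\le C'(A,\lambda_0).$$

*Proof.* Let $\theta=\zeta_{2\lambda}-\zeta_\lambda$. In Steps 1 and 2 we work on an initial time interval on which both solutions satisfy $(\mathrm C_{2A})$ and $\|\theta\|_*\le r(A)$.

*Step 1: the localized energy.* Apply Lemma 8 with the weight (8), $R=\ell+\lambda^{-1}$, and $f_0=\kappa\sigma^{-1}g$, where $g=G(\zeta_{2\lambda},\varrho_{2\lambda}-\varrho_\lambda)$. Let $\mathcal N=\sup_s\mathcal N_\alpha(\theta)$. Split $I=I_1+I_2$ by inserting
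$$1=\frac1{\lambda R}+\frac\ell R .$$
By Lemma 6,
$$|I_1|\lesssim\int\sigma^{2p-1}\frac{\|\varphi g\|_0}{\lambda R}\|\varphi\dot\theta\|_0\,ds\lesssim\epsilon_\lambda\mathcal N\int_0^1\sigma^{p-1}ds\lesssim\epsilon_\lambda\mathcal N.$$

Next, $I_2=\kappa\iint\beta w^\alpha g\cdot\dot\theta$, where $\beta=\sigma^{2p-1}\varphi^2\ell/R$ satisfies $|\dot\beta|\lesssim\beta/\sigma$. Hardy's inequality (5) with $a=\alpha-1$, together with $\ell|\nabla\varphi|\le\varphi$, gives
$$\ell\|\varphi\theta\|_{0,\alpha-1}\lesssim\mathcal N.$$
Since $\sigma\|\dot\zeta_{2\lambda}\|_{C^1}\lesssim1$, Lemma 6 and Cauchy–Schwarz yield
$$\int_\Omega\beta w^\alpha(|g|+\sigma|\dot g|)|\theta|\,dx\lesssim\sigma^{2p-1}\epsilon_\lambda\mathcal N.$$
Integrating by parts in $s$, we obtain
$$|I_2|\lesssim\epsilon_\lambda\mathcal N\Big(1+\int_0^1\sigma^{2p-2}ds\Big)\lesssim\epsilon_\lambda\mathcal N.$$

By Lemma 3, the data of $\theta$ are $O(\lambda^{1-n})$ in $\mathcal X^1$. So Lemma 8 and the choice of $\nu$ give, uniformly in $x_0$,
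$$\mathcal N\lesssim\lambda^{1-n}+\epsilon_\lambda\lesssim\lambda^{-\alpha-4-4\nu}. \tag{14}$$

*Step 2: pointwise bounds.* Define $\Lambda>\lambda$ by $\Lambda^{\alpha+6}=\lambda^{\alpha+6+\nu}$. Fix $M\geq7$, depending only on $\alpha$ and $\nu$, so large that the preceding results apply and $(\lambda/\Lambda)^M\le\lambda^{-\alpha-5}$. On $|x-x_0|<\Lambda^{-1}$ we have $\varphi\ge1/2$.

Apply Lemma 2, using (13) and (14), to $\theta$ and $\sigma^p\dot\theta$ with $a=\alpha$, and to $\ell D\theta$ with $a=\alpha+1$. Since $x_0$ is arbitrary,
$$\|\theta\|_{C^1}+\sigma^p\|\dot\theta\|_{C^1}+\ell B(\theta)\lesssim\Lambda^{\alpha+4}\lambda^{-\alpha-4-4\nu}\le\lambda^{-3\nu},\qquad\|\theta\|_{C^2}\lesssim\lambda^{2-3\nu}.$$
Interpolation gives
$$\|\zeta_{2\lambda}-\zeta_\lambda\|_*\le C_1\lambda^{-\nu}. \tag{15}$$

Also $\varphi\gtrsim\lambda^{-1}$ on all of $\Omega$, so (14) gives $\|\theta\|_0+\sigma^p\|\dot\theta\|_0\lesssim\lambda^{-3}$. By Lemma 1(a) and (13),
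$$\|\theta\|_2+\sigma^p\|\dot\theta\|_2\lesssim\lambda^{-1+6/M}. \tag{16}$$

*Step 3: induction.* Take $\lambda_*$ so large that $C_1\sum_{j\ge0}(2^j\lambda_*)^{-\nu}<r(A)/2$. By Lemma 3 we may also assume that $\|\theta(0)\|_*<r(A)/2$ for all $\lambda\ge\lambda_*$.

Let $\lambda=2^j\lambda_0$. Suppose that $\zeta_{\lambda_0},\dots,\zeta_\lambda$ exist on $[0,s_1]$ and that their successive differences obey (15). Then $\|\zeta_\lambda-\zeta_{\lambda_0}\|_*<r(A)/2$.

As long as $\|\zeta_{2\lambda}-\zeta_\lambda\|_*\le r(A)/2$, Steps 1 and 2 apply, and (15) strictly improves this bound. By continuity and Proposition 10, $\zeta_{2\lambda}$ exists on $[0,s_1]$ and (15) holds there.

Hence $\zeta_{2^j\lambda_0}$ converges in $\sup_s\|\cdot\|_*$ to a limit $\zeta$. The pressure terms converge uniformly on $[0,s_1]\times\bar\Omega$, and by Lemma 4 so do the gravitational terms. Thus $\zeta$ is a classical solution. The stated bounds follow from (13) and from summing (15) and (16). ∎

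Propositions 10 and 11 also give local existence for (2), for every $\gamma>1$ and all data in $\mathcal X^n$ with $\eta_0$ an orientation-preserving embedding. One chooses first $A$, then $\lambda_0$, and then $s_1$ small.

## 6. Proofs of the theorems

**Proof of Theorem A.** Uniqueness is Lemma 8. Let $\bar\zeta$ be an expanding solution, with parameters and data $(\bar\delta,\bar\kappa,\bar\eta_0,\bar u_0)$. After decreasing $\nu$ and $q$, it satisfies $(\mathrm C_A)$ on $[0,1)$, where $A$ also bounds the parameters and the data.

*The regularized reference solution is global.* Fix $\lambda$ large. By Lemma 3, $\|\bar\zeta_\lambda-\bar\zeta\|_*<r(A)$ at $s=0$. On any interval $[0,s_1]$ where this norm is at most $r(A)$, Proposition 11 applies with constant $2A$. By uniqueness, the solution it produces is $\bar\zeta$. Hence
$$\|\bar\zeta_\lambda-\bar\zeta\|_*\le C\lambda^{-\nu}\le r(A)/2.$$
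By continuity and Proposition 10, $\bar\zeta_\lambda$ exists on $[0,1)$, where it obeys this bound and $(\mathrm C_{2A})$. By (13) and Lemma 2, it is bounded in $C^2$ by a constant $C(\lambda)$.

*Perturbation at fixed $\lambda$.* Let $(\delta,\kappa,\eta_0,u_0)$ lie within distance $\varepsilon$ of the reference values. From now on $c$, $\ell$ and $\|\cdot\|_*$ refer to $\delta$. Since $|\ell-\bar\ell|\le\sqrt\varepsilon$, the function $\bar\zeta_\lambda$ satisfies $(\mathrm C_{3A})$ for small $\varepsilon$. Its Cauchy invariant is constant, and it solves the perturbed equation $(\mathrm E_\lambda)$ with the extra force
$$f_0=(\bar c^2-c^2)\mathcal D_\alpha S(D\bar\zeta_\lambda)+(\bar\kappa-\kappa)\sigma^{-1}G(\bar\zeta_\lambda,\varrho_\lambda).$$
This force satisfies $\sigma^p\|f_0\|_0\le C(\lambda)\varepsilon\sigma^{-p}$.

Put $\theta=\bar\zeta_\lambda-\zeta_\lambda$. As long as $\|\theta\|_*\le r(3A)$, Lemma 8 with $\varphi=1$ gives $\mathcal N_\alpha(\theta)\le C(\lambda)\varepsilon$. Interpolating with (13), and using Lemma 2 with $\Lambda=1$, we get
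$$\|\theta\|_*\le C(\lambda)\sqrt\varepsilon.$$
For small $\varepsilon$, continuity and Proposition 10 show that $\zeta_\lambda$ exists on $[0,1)$ and satisfies $(\mathrm C_{6A})$.

*Conclusion.* We may assume $\lambda\ge\lambda_*(6A)$. Proposition 11 and uniqueness give a solution $\zeta$ of $(\mathrm E_\infty)$ on $[0,1)$ satisfying $(\mathrm C_{12A})$. It is therefore expanding, with locally uniform constants. Moreover,
$$\|\zeta-\bar\zeta\|_{C^1}+\sigma^p\|\dot\zeta-\dot{\bar\zeta}\|_{C^1}\le C\lambda^{-\nu}+C(\lambda)\sqrt\varepsilon.$$
Choose first $\lambda$ large and then $\varepsilon$ small. Since $\partial_t\eta=\zeta+\sigma\dot\zeta$, this proves continuous dependence. ∎

**Proof of Theorem B.** Condition (F) says exactly that $\bar\zeta(s)=(1-s)\,\mathrm{id}+s\bar u$ is an injective immersion of $\bar\Omega$ for every $s\in[0,1]$. By compactness these maps are uniformly bi-Lipschitz. By continuity in $s$ they preserve orientation, and by Lemma 3 they are bounded in $C^{1,1/2}$. Thus $\bar\zeta$ is an expanding solution for $\delta=\kappa=0$, and Theorem A applies.

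For the converse, let $\eta_j$ be the given solutions. The fields $S(D\eta_j)$ and $G(\eta_j,w^\alpha)$ are uniformly bounded. So $\partial_t^2\eta_j\to0$ in $\mathcal D'(\Omega)$, uniformly in $t$. By equicontinuity, $\eta_j(t)\to\mathrm{id}+t\bar u$ uniformly for each $t$. Hence
$$|\bar\zeta(s,x)-\bar\zeta(s,y)|\ge|x-y|/A$$
for $s<1$, and by continuity also for $s=1$. This implies (F). ∎

**Proof of Theorem C.** By $(\mathrm C_A)$, Proposition 11 and the first part of the proof of Theorem A,
$$\|\dot\zeta\|_{C^1}+\|\dot\zeta\|_2\le C\sigma^{-p}.$$
Thus $\zeta$ converges to some $u_\infty\in\mathcal U_A\cap\mathcal X^2$, at rate $\sigma^q$ in $C^1\cap\mathcal X^2$. The velocity $\partial_t\eta=\zeta+\sigma\dot\zeta$ has the same limit in $C^1$.

The operator $P$ is affine in $w\nabla^2\zeta$, with coefficients smooth in $(x,D\zeta)$. Together with Lemma 4, this gives, in $L^2(w^\alpha dx)$,
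$$\partial_t^2\eta=\kappa t^{-2}\big(G_\infty+O(t^{-q})\big)-\delta t^{2-3\gamma}\big(P_\infty+O(t^{-q})\big).$$
Integrating once from $\infty$ to $t$, and once from $1$ to $t$, yields the three expansions. ∎
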